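\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\Ltwo}[1]{\lVert #1\rVert_{L^2}}
\newcommand{\Linf}[1]{\lVert #1\rVert_{L^\infty}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Scaling Limits of Stochastic Transport Equations on Manifolds via Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huang's scaling limit theorems for stochastic transport equations on a compact Riemannian manifold. If the covariance of the noise tends to the identity on the diagonal and to zero as an operator, then white noise solutions converge in law to a stochastic heat equation, and square integrable solutions converge to the deterministic heat equation at an explicit rate. We derive both results, in the same H\"older--Sobolev spaces and with the same rates, from one comparison of quadratic variations along the stochastic flow. The proof needs no heat kernel estimates and no martingale problem, and its constants involve only one derivative of the diagonal covariance.
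\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The stochastic transport equation
\begin{equation}\label{eq:ste}
\dd u_t(x)=\circ\,\dd W_t(x)\cdot\nabla u_t(x)
\end{equation}
models a passive scalar in an incompressible velocity field that is white in time, as in Kraichnan's model \cite{Kr}. Here $W$ is a divergence-free Wiener process with spatial covariance $Q(x,y)$. When $Q$ is smooth, the equation is solved by moving the initial value along a stochastic flow of diffeomorphisms \cite{Ku}.

If the noise is moved to small scales while its intensity is kept fixed, a Laplacian appears in the limit. On the torus, Galeati \cite{G} proved this for $L^2$ initial data, and Flandoli, Galeati and Luo \cite{FGL24} obtained rates by estimating a stochastic convolution in Fourier variables. Flandoli and Luo \cite{FL} treated white noise initial data, for the 2D Euler equation, and found an additive noise in the limit. Inhomogeneous noises are studied in \cite{FGL22,BMM}.

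Huang \cite{H} established both limits for \eqref{eq:ste} on compact Riemannian manifolds, and to our knowledge this is the only proof in that generality. It replaces Fourier series by $C^2$ estimates for the kernel of $(1-L)^{a}e^{tL}$, uniform in the It\^o--Stratonovich corrector $L$, together with trace computations in Sobolev spaces adapted to $L$. The white noise limit requires in addition estimates in the second Wiener chaos, convergence of generators, and uniqueness for a martingale problem. The purpose of this paper is to show that all these steps can be avoided by working with the particles of the flow.

\subsection{Main results and structure of the paper}

Let $\M$ be a compact $d$-dimensional Riemannian manifold without boundary, $d\ge2$, and write $A(x)=Q(x,x)$. We consider noises with $A\to\Id$ and $q=\|Q\|_{L^2\to L^2}\to0$, and prove the two main results of \cite{H}.

White noise solutions converge in law, in $C^\alpha([0,T],H^\beta)$ for $0\le\alpha<1/2$ and $\beta<-d/2-2\alpha$, to the stationary solution of
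\begin{equation}\label{eq:she}
\partial_tu=\tfrac12\Delta u+(-\Delta)^{1/2}\xi ,
\end{equation}
where $\xi$ is space-time white noise (Theorem \ref{thm:wn}). Solutions with initial value in $L^2$ converge to the solution of $\partial_tu=\frac12\Delta u$. The error in $C^\alpha([0,T],H^{-\theta d/2-\kappa})$ is of order $q^{\theta/2}+\Linf{A-\Id}$, for $\theta\in[0,1]$ and $2\alpha<\kappa<1$ (Theorem \ref{thm:l2}).

The proof rests on three observations about the flow $X_t$.
\begin{enumerate}
\item The fluctuation of $u_t=\int u_0(x)\delta_{X_t(x)}\dd x$ is an average of one-particle martingales. Its quadratic variation is at most a constant times $q$ times the $u_0^2$-weighted integral of theirs (Proposition \ref{prop:key}). This reduces moment bounds for $u$ to moment bounds for one particle.
\item By the Sobolev embedding, $x\mapsto\delta_x$ is $\kappa$-H\"older with values in $H^{-d/2-\kappa}$. So the only one-particle information we need is that a particle moves a distance of order $\sqrt t$ in time $t$.
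\item Given the flow, a white noise solution is Gaussian, and its covariance is an $L^2$ solution paired with a test function. The white noise limit therefore follows from the convergence of $L^2$ solutions.
\end{enumerate}
The argument also gives a little more than \cite{H}. The constants depend on $A$ only through its ellipticity and its $C^1$ norm, rather than a $C^k$ norm with $k$ large, and the finite-dimensional distributions of white noise solutions converge at an explicit rate. Separately, we construct on every $\M$ noises with $A=\Id$ exactly and $q\to0$. Their existence is left open in \cite{H}.

Several ingredients come from earlier work. Bounding a quadratic variation by the operator norm of $Q$ is the basic idea of \cite{G,FGL22,FGL24}, and the estimate \eqref{eq:weak} below is that of \cite{FGL24,H}. Conditioning on the flow is used in \cite{H} to show that the white noise law is invariant; we apply it to several times at once. Dirac masses in negative Sobolev spaces are a standard tool for fluctuations of particle systems \cite{FM}, and limits like \eqref{eq:she} are classical for independent Brownian particles \cite{I}. What we add is the comparison in the first observation and the two reductions that follow it. They use the linearity of \eqref{eq:ste}, so they do not cover the nonlinear equations of \cite{FL,FGL24}.

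\paragraph{Structure of the paper}
Section 2 lists the classical facts we use and proves an energy estimate. Section 3 introduces the flow and contains the estimates for a fixed noise. The scaling limits are stated and proved in Section 4.

\section{Preliminaries}

\subsection{Sobolev norms on Riemannian manifolds}

We integrate against the Riemannian volume and write $(\cdot,\cdot)$ for the $L^2$ pairing of functions or vector fields. Let $\rho$ be the minimum of $1$ and the Riemannian distance. Let $(e_j)$ be an orthonormal basis of $L^2$ with $-\Delta e_j=\lambda_je_j$, and set
\[
\|f\|_{H^a}^2=\sum_j(1+\lambda_j)^a(f,e_j)^2 .
\]
The embedding $H^a\subset H^b$ is compact for $a>b$, and $H^{d/2+\kappa}$ embeds continuously in $C^\kappa(\M)$ for $\kappa\in(0,1)$ \cite[Chapter 4]{T}. The dual form of the second fact is
\begin{equation}\label{eq:morrey}
\|\delta_x\|_{H^{-d/2-\kappa}}\le C,\qquad
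\|\delta_x-\delta_y\|_{H^{-d/2-\kappa}}\le C\rho(x,y)^\kappa .
\end{equation}

For a random variable $Z$ with values in a normed space $H$ we write $\|Z\|_{p,H}=(\E\|Z\|_H^p)^{1/p}$, and we omit $H$ when it is $\R^n$ or clear from the context. By H\"older's inequality, $\log\|f\|_{H^a}$ and $\log\|Z\|_{p,H^a}$ are convex in $a$. This is all we mean by interpolation.

\subsection{Energy estimates}

Let $A$ be a smooth symmetric tensor field with $A\ge\nu\Id$ for some $\nu>0$. Put $L=\nabla\cdot(A\nabla)$ and $P_t=e^{tL/2}$. The operators $P_t$ are self-adjoint contractions of $L^2$, and $P_tf$ is smooth in $(t,x)$ for smooth $f$. Since $\frac{\dd}{\dd t}\Ltwo{P_tf}^2=-(A\nabla P_tf,\nabla P_tf)$, we have
\begin{equation}\label{eq:energy}
\int_0^\infty\Ltwo{\nabla P_tf}^2\,\dd t\le\nu^{-1}\Ltwo f^2 .
\end{equation}

\begin{lma}\label{lma:det}
Let $f\in L^2$, $w_t=P_tf-e^{t\Delta/2}f$ and $\varepsilon=\Linf{A-\Id}$. For $\kappa\in[0,1]$ and $s,t\ge0$,
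\[
\|w_t-w_s\|_{H^{-\kappa}}\le2\nu^{-1/2}\varepsilon\,|t-s|^{\kappa/2}\Ltwo f .
\]
\end{lma}

\begin{proof}
By density we may take $f$ smooth. Put $G=(A-\Id)\nabla P_tf$ and $F=\nabla w+G$. Then $\partial_tw=\frac12\nabla\cdot F$, so
\[
\tfrac{\dd}{\dd t}\Ltwo w^2=-(F-G,F)\le\tfrac12\Ltwo G^2-\tfrac12\Ltwo F^2 .
\]
With \eqref{eq:energy} this gives $2\Ltwo{w_t}^2+\int_0^t\Ltwo{F_r}^2\dd r\le\nu^{-1}\varepsilon^2\Ltwo f^2$. The case $\kappa=0$ follows. The case $\kappa=1$ follows from $\|w_t-w_s\|_{H^{-1}}\le\frac12\int_s^t\Ltwo{F_r}\dd r$ and Cauchy--Schwarz. Interpolation gives the rest.
\end{proof}

\subsection{Moment inequalities on Hilbert spaces}

Let $H$ be a separable Hilbert space and $p\in[2,\infty)$. The constants in the next three classical facts do not depend on $H$.

First, let $m$ be a continuous $H$-valued martingale with $m_0=0$ and scalar quadratic variation $\qv m$. The Burkholder--Davis--Gundy inequalities \cite{MR} and Doob's inequality give
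\begin{equation}\label{eq:bdg}
C_p^{-1}\|\qv m_t\|_{p/2}\le\|m_t\|_p^2\le C_p\|\qv m_t\|_{p/2}.
\end{equation}
Second, a centered Gaussian variable $Z$ in $H$ satisfies $\|Z\|_p\le C_p\|Z\|_2$ \cite[Chapter 2]{DZ}. Third, by Kolmogorov's criterion \cite[Section 1.4]{Ku}, a continuous process with $\|Z_t-Z_s\|_p\le K|t-s|^a$ on $[0,T]$ satisfies
\begin{equation}\label{eq:kolm}
\|Z-Z_0\|_{p,\,C^\alpha([0,T],H)}\le C_{p,a,\alpha,T}\,K\qquad\text{for }0\le\alpha<a-1/p .
\end{equation}
Our increment bounds will hold for every $p$, so \eqref{eq:kolm} will apply to every $\alpha<a$.

\section{Stochastic transport equations}

\subsection{Assumptions on the noise}

As in \cite{H}, let $Q$ be a positive semidefinite operator on vector fields whose kernel $Q(x,y)$ is smooth and divergence-free. Let $W$ be a $Q$-Wiener process with respect to a filtration $(\mathcal F_t)$. Diagonalizing $Q$ gives
\[
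Q(x,y)=\sum_k\sigma_k(x)\otimes\sigma_k(y),\qquad W_t=\sum_k\sigma_kB^k_t .
\]
The $B^k$ are independent Brownian motions, and the $\sigma_k$ are divergence-free, with $\sum_k\|\sigma_k\|_{C^l}^2<\infty$ for every $l$.

Set $A(x)=Q(x,x)$ and $q=\|Q\|_{L^2\to L^2}$, and assume $A\ge\nu\Id$ with $\nu>0$. For a vector field $Y\in L^2$ we then have
\begin{equation}\label{eq:two}
\sum_k(Y,\sigma_k)^2=(Y,QY)\le q\Ltwo Y^2,\qquad
\sum_k\big(Y(x)\cdot\sigma_k(x)\big)^2\ge\nu|Y(x)|^2 .
\end{equation}
Unless stated otherwise, constants $C$ depend only on $\M$, the exponents involved, $\nu$, an upper bound for $\|A\|_{C^1}$, and $T$ when an interval $[0,T]$ appears.

Since $\nabla\cdot\sigma_k=0$, the operators $\sigma_k\cdot\nabla$ are antisymmetric and $\sum_k(\sigma_k\cdot\nabla)^2=L$. A \emph{solution} of \eqref{eq:ste} in $H^a$ is an adapted continuous $H^a$-valued process that satisfies the It\^o form
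\begin{equation}\label{eq:ito}
\dd u_t=\tfrac12Lu_t\,\dd t+\sum_k\sigma_k\cdot\nabla u_t\,\dd B^k_t\qquad\text{in }H^{a-2}.
\end{equation}

\subsection{The stochastic flow and well-posedness}

We use the following facts from \cite[Chapter 4 and Section 6.1]{Ku}. The equation $\dd X_t=-\circ\dd W_t(X_t)$, $X_0(x)=x$, defines a flow of smooth volume-preserving diffeomorphisms, measurable with respect to $W$. The maps $X_t$ and $X_t^{-1}$ are continuous in $t$ in the $C^\infty$ topology. For $s\le t$, the map $X_t\circ X_s^{-1}$ has the law of $X_{t-s}$. For smooth $\phi$, the process $\phi\circ X_t^{-1}$ solves \eqref{eq:ito} in every $H^a$. For smooth $\psi=\psi_r(x)$, It\^o's formula
\begin{equation}\label{eq:particle}
\dd(\psi_r\circ X_r)=\big((\partial_r+\tfrac12L)\psi_r\big)\circ X_r\,\dd r-\sum_k(\sigma_k\cdot\nabla\psi_r)\circ X_r\,\dd B^k_r
\end{equation}
holds pointwise and in every $H^a$.

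The extension to distributions is a duality argument, which we recall from \cite{H}.

\begin{prop}\label{prop:char}
For an $\mathcal F_0$-measurable $u_0\in H^a$, the unique solution in $H^a$ is given by
\begin{equation}\label{eq:char}
(u_t,\phi)=(u_0,\phi\circ X_t),\qquad\phi\in C^\infty(\M).
\end{equation}
\end{prop}

\begin{proof}
Formula \eqref{eq:char} defines a continuous process in $H^a$. Pairing \eqref{eq:particle} for $\psi=\phi$ with $u_0$ shows that it solves \eqref{eq:ito}. Conversely, let $u$ be a solution, let $\phi_t=\phi\circ X_t^{-1}$, and apply It\^o's product rule to $(u_t,\phi_t)$. The martingale terms cancel by antisymmetry, and the drift is $(u_t,L\phi_t)+\sum_k(\sigma_k\cdot\nabla u_t,\sigma_k\cdot\nabla\phi_t)=0$. Hence $(u_t,\phi\circ X_t^{-1})=(u_0,\phi)$. Taking $\phi$ in a countable dense set gives \eqref{eq:char}.
\end{proof}

\begin{lma}\label{lma:move}
For $p\in[2,\infty)$, $x\in\M$ and $s,t\ge0$, we have $\|\rho(X_t(x),X_s(x))\|_p\le C|t-s|^{1/2}$.
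\end{lma}

\begin{proof}
Since $\rho\le1$, we may assume $|t-s|\le1$. Fix a smooth embedding $\iota$ of $\M$ in a Euclidean space. By compactness, $\rho(x,y)\le C|\iota(x)-\iota(y)|$. In \eqref{eq:particle} with $\psi=\iota$, the drift and the derivative of the quadratic variation are bounded by $C\|A\|_{C^1}$. The claim follows from \eqref{eq:bdg}.
\end{proof}

\subsection{$L^2$ solutions and their fluctuations}

In this subsection $u_0\in L^2$ is deterministic. Then $u_t=u_0\circ X_t^{-1}$, so the $L^2$ and $L^\infty$ norms are conserved. Applying \eqref{eq:particle} to $\psi_r=P_{t-r}\phi$ gives $\E\phi(X_t(x))=P_t\phi(x)$, and hence $\E u_t=P_tu_0$. We write
\[
v_t=u_t-P_tu_0 .
\]
The following inequality is the main step of the paper. For independent particles with weights $c_i$, the squared $L^p$ norm of a centered sum is controlled by the $c_i^2$-weighted sum of the individual squared norms. We show that the particles of the flow obey the same bound, as if each occupied a cell of volume $q/\nu$.

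\begin{prop}\label{prop:key}
Let $p\in[2,\infty)$, $0\le s\le t$ and $\Phi\in C^\infty(\M,\R^n)$. Then
\begin{equation}\label{eq:key}
\|(v_t-v_s,\Phi)\|_p^2\le C_p\,\frac q\nu\int_\M u_0(x)^2\,\big\|\Phi(X_t(x))-\Phi(X_s(x))\big\|_p^2\,\dd x ,
\end{equation}
where $C_p$ depends only on $p$. Moreover, if $u_0\in L^\infty$ and $\phi\in L^2$, then
\begin{equation}\label{eq:weak}
\|(v_t,\phi)\|_p^2\le C_p\,\frac q\nu\,\Linf{u_0}^2\Ltwo\phi^2,
\end{equation}
with constant $1$ when $p=2$.
\end{prop}

\begin{proof}
Let $\Psi_r=P_{t-r}\Phi-\mathbf 1_{\{r<s\}}P_{s-r}\Phi$. For $\tau\le t$, define the $\R^n$-valued martingales
\[
m^x_\tau=-\sum_k\int_0^\tau(\sigma_k\cdot\nabla\Psi_r)(X_r(x))\,\dd B^k_r,\qquad
m_\tau=\int_\M u_0(x)\,m^x_\tau\,\dd x .
\]
Put $D^x=\Phi(X_t(x))-\Phi(X_s(x))$. Applying \eqref{eq:particle} to $P_{t-r}\Phi$ on $[0,t]$ and to $P_{s-r}\Phi$ on $[0,s]$, we get
\[
m^x_t=D^x-\E D^x,\qquad m_t=(v_t-v_s,\Phi).
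\]
The integrands are bounded in $\ell^2$, so the stochastic Fubini theorem applies. Together with the volume-preserving change of variables $y=X_r(x)$, it gives
\[
m_\tau=-\sum_k\int_0^\tau(u_r\nabla\Psi_r,\sigma_k)\,\dd B^k_r .
\]
We now apply the first inequality of \eqref{eq:two} to each component, undo the change of variables, and apply the second inequality:
\begin{equation}\label{eq:compare}
\begin{split}
\qv m_t&\le q\int_0^t\Ltwo{u_r\nabla\Psi_r}^2\,\dd r\\
&=q\int_\M u_0(x)^2\int_0^t|\nabla\Psi_r|^2(X_r(x))\,\dd r\,\dd x
\le\frac q\nu\int_\M u_0(x)^2\,\qv{m^x}_t\,\dd x .
\end{split}
\end{equation}
By the upper bound in \eqref{eq:bdg}, Minkowski's inequality, and the lower bound in \eqref{eq:bdg},
\[
\|m_t\|_p^2\le C_p\frac q\nu\int_\M u_0(x)^2\|\qv{m^x}_t\|_{p/2}\,\dd x
\le C_p^2\frac q\nu\int_\M u_0(x)^2\|m^x_t\|_p^2\,\dd x .
\]
Since $\|m^x_t\|_p\le2\|D^x\|_p$, this proves \eqref{eq:key}.

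For \eqref{eq:weak} we may take $\phi$ smooth. Choose $s=0$ and $\Phi=\phi$. The first line of \eqref{eq:compare} and \eqref{eq:energy} give $\qv m_t\le\frac q\nu\Linf{u_0}^2\Ltwo\phi^2$, and we conclude by \eqref{eq:bdg}, or by It\^o's isometry if $p=2$.
\end{proof}

\begin{rmk}
For $p=2$, the auxiliary bound \eqref{eq:weak} is printed in \cite[Section 4.4]{H} with an extra factor $1/2$. The computation there gives $q/\nu$, as here, because $P_t$ is generated by $L/2$. The factor plays no role in the limit theorems.
\end{rmk}

To interpolate we also need a bound that is not small in $q$.

\begin{lma}\label{lma:hminus}
For $p\in[2,\infty)$ and $s,t\ge0$, we have $\|v_t-v_s\|_{p,H^{-1}}\le C|t-s|^{1/2}\Ltwo{u_0}$. The constant depends on $A$ only through $\nu$ and $\Linf A$.
\end{lma}

\begin{proof}
Let $s\le t$. Since $v=u-\E u$, it suffices to bound $z=u_t-u_s$. By \eqref{eq:ito},
\[
z=\tfrac12L\int_s^tu_r\,\dd r+\nabla\cdot Z,\qquad Z=\sum_k\int_s^tu_r\sigma_k\,\dd B^k_r .
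\]
As $\sum_k\Ltwo{u_r\sigma_k}^2\le d\,\Linf A\Ltwo{u_0}^2$, \eqref{eq:bdg} gives $\|Z\|_{p,L^2}\le C(t-s)^{1/2}\Ltwo{u_0}$.

Let $\psi=(1-L)^{-1}z\in H^2$ and $\mathcal E=(z,\psi)=\Ltwo\psi^2+(A\nabla\psi,\nabla\psi)$. Then $\Ltwo{L\psi}\le\Ltwo z\le2\Ltwo{u_0}$. Pairing the formula for $z$ with $\psi$ gives
\[
\mathcal E\le(t-s)\Ltwo{u_0}^2+\Ltwo Z(\mathcal E/\nu)^{1/2},
\quad\text{so}\quad
\mathcal E\le2(t-s)\Ltwo{u_0}^2+\nu^{-1}\Ltwo Z^2 .
\]
Finally, $\|z\|_{H^{-1}}\le\Ltwo\psi+\Ltwo{A\nabla\psi}\le C\mathcal E^{1/2}$.
\end{proof}

\subsection{White noise solutions and their regularity}

Now let $u_0=\eta$ be an $\mathcal F_0$-measurable white noise, that is, a centered Gaussian distribution with $\E(\eta,\phi)^2=\Ltwo\phi^2$. It is independent of $W$. By \eqref{eq:char}, conditionally on $W$ the process $u$ is centered Gaussian, with covariance
\begin{equation}\label{eq:cov}
\E\big[(u_s,\phi)(u_t,\psi)\,\big|\,W\big]=(\phi\circ X_s,\psi\circ X_t).
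\end{equation}

\begin{lma}\label{lma:wn}
Let $\kappa\in(0,1)$, $\gamma=d/2+\kappa$ and $p\in[2,\infty)$. Then $\|\eta\|_{p,H^{-\gamma}}\le C$, and
\[
\|u_t-u_s\|_{p,H^{-\gamma}}\le C|t-s|^{\kappa/2}\qquad\text{for all }s,t\ge0 .
\]
\end{lma}

\begin{proof}
We have $\E\|\eta\|_{H^{-\gamma}}^2=\int_\M\|\delta_x\|_{H^{-\gamma}}^2\dd x\le C$ by \eqref{eq:morrey}, and the higher moments follow because $\eta$ is Gaussian. In the same way, \eqref{eq:cov} and \eqref{eq:morrey} give
\begin{align*}
\E\big[\|u_t-u_s\|_{H^{-\gamma}}^2\,\big|\,W\big]
&=\sum_j(1+\lambda_j)^{-\gamma}\Ltwo{e_j\circ X_t-e_j\circ X_s}^2\\
&=\int_\M\|\delta_{X_t(x)}-\delta_{X_s(x)}\|_{H^{-\gamma}}^2\,\dd x
\le C\int_\M\rho(X_t(x),X_s(x))^{2\kappa}\,\dd x .
\end{align*}
We apply the Gaussian moment bound conditionally on $W$, and then the inequalities of Minkowski and Jensen. This yields
\[
\|u_t-u_s\|_{p,H^{-\gamma}}^2\le C\int_\M\|\rho(X_t(x),X_s(x))\|_p^{2\kappa}\,\dd x ,
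\]
and Lemma \ref{lma:move} finishes the proof.
\end{proof}

\section{Scaling limits}

\subsection{Assumptions on the scaling of noises}

We now consider a sequence of noises $W^{(N)}$ with covariances $Q^{(N)}$ and solutions $u^{(N)}$. Put
\[
q_N=\|Q^{(N)}\|_{L^2\to L^2},\qquad\varepsilon_N=\Linf{A^{(N)}-\Id}.
\]

\begin{defn}
The sequence is a \emph{proper scaling} if $q_N\to0$, $\varepsilon_N\to0$ and $\sup_N\|A^{(N)}\|_{C^1}<\infty$.
\end{defn}

This includes the proper scalings of \cite{H}, for which $q_N\to0$ and $A^{(N)}\to\Id$ in $C^\infty$. After discarding finitely many terms we may take $\nu=1/2$. All constants in Sections 2 and 3 are then independent of $N$.

\subsection{An example of a proper scaling}

In \cite[Section 4.2]{H}, heat kernel asymptotics are used to show that white noise mollified at scale $h$ has $q=O(h^d)$ and $\varepsilon=O(h^2)$. We do not reprove this. Instead we give a different example, in which $\varepsilon=0$. It is not used in the proofs of the theorems.

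Restricting a Euclidean noise to an isometrically embedded manifold is a classical way to construct Brownian motion \cite{ELL}, but it does not give divergence-free fields in general. We restrict closed forms instead.

\begin{prop}\label{prop:example}
For every small $h>0$ there is a smooth divergence-free covariance $Q^h$ on $\M$ with $A^h=\Id$ and $\|Q^h\|_{L^2\to L^2}\le Ch^d$.
\end{prop}

\begin{proof}
Let $\pi:\widetilde\M\to\M$ be the oriented double cover, with the lifted metric. By Nash's theorem \cite{N}, the compact manifold $\widetilde\M$ has a smooth isometric embedding in some $\R^\ell$. Fix a nonzero radial $\chi\in C_c^\infty(\R^\ell)$ supported in $\{|z|\le1/2\}$. For increasing multi-indices $J$ of length $d-2$, let $\zeta_J=c_h\,\chi(\cdot/h)*\eta_J$, where the $\eta_J$ are independent white noises on $\R^\ell$. Since $\chi$ is radial, at each point $z$ the variables $\partial_i\zeta_J(z)$ are independent centered Gaussians of equal variance. We choose $c_h$ so that this variance is $1/(d-1)$.

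Let $\omega=\dd\big(\sum_J\zeta_J\,\dd z^J\big)$. Each coefficient of $\omega(z)$ is a signed sum of $d-1$ of these variables, and no variable occurs in two coefficients. So $\omega(z)$ is a standard Gaussian in $\Lambda^{d-1}\R^\ell$. Restriction to a tangent space is an orthogonal projection, and the Hodge star is an isometry. Hence the smooth Gaussian vector field $V=*(\omega|_{\widetilde\M})$ is standard at every point. It is divergence-free because $\omega$ is closed. Its values at points more than $h$ apart in $\R^\ell$ are independent.

Let $Q^h$ be the covariance of the divergence-free field $x\mapsto2^{-1/2}\sum_{\pi(y)=x}\pi_*V(y)$. For small $h$ the two summands are independent, so $A^h=\Id$. By Cauchy--Schwarz, $Q^h(x,y)$ has operator norm at most $1$, and it vanishes when $\rho(x,y)>Ch$. Schur's test gives $\|Q^h\|_{L^2\to L^2}\le Ch^d$.
\end{proof}

\subsection{Convergence of white noise solutions}

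Let $u^{(\infty)}$ solve \eqref{eq:she} with an initial white noise independent of $\xi$. Its coordinates $a_j=(u^{(\infty)},e_j)$ satisfy $\dd a_j=-\frac12\lambda_ja_j\,\dd t+\lambda_j^{1/2}\dd b_j$, with independent Brownian motions $b_j$ and independent standard Gaussian initial values. Thus $u^{(\infty)}$ is the stationary centered Gaussian process with
\begin{equation}\label{eq:oucov}
\E\big[(u^{(\infty)}_s,\phi)(u^{(\infty)}_t,\psi)\big]=(e^{|t-s|\Delta/2}\phi,\psi).
\end{equation}

\begin{thm}\label{thm:wn}
Let $T>0$, $\alpha\in[0,1/2)$ and $\beta<-d/2-2\alpha$. Under a proper scaling, the white noise solutions $u^{(N)}$ converge in distribution to $u^{(\infty)}$ in $C^\alpha([0,T],H^\beta)$.

Moreover, let $S_N=\sum_{j=1}^n(u^{(N)}_{t_j},\phi_j)$ for $N\le\infty$, where $t_j\ge0$ and $\phi_j\in C^\infty(\M)$. Then
\begin{equation}\label{eq:fdd}
\E\Big|\E\big[e^{iS_N}\,\big|\,W^{(N)}\big]-\E e^{iS_\infty}\Big|
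\le C\big(q_N^{1/2}+\varepsilon_N\big)\Big(\sum_{j=1}^n\Linf{\phi_j}\Big)^2 .
\end{equation}
\end{thm}

\begin{proof}
We first prove \eqref{eq:fdd}, writing $X$ for the flow of $W^{(N)}$. Let $s\le t$ and let $\phi,\psi$ be smooth. Since the flow preserves volume and has stationary increments,
\[
(\phi\circ X_s,\psi\circ X_t)=(\phi,\psi\circ X_t\circ X_s^{-1})
\overset{\text{law}}{=}(\phi,\psi\circ X_{t-s})=(\phi\circ X_{t-s}^{-1},\psi).
\]
The last expression is the $L^2$ solution with initial value $\phi$, paired with $\psi$. Therefore \eqref{eq:weak} and Lemma \ref{lma:det} with $\kappa=0$ give
\[
\big\|(\phi\circ X_s,\psi\circ X_t)-(e^{(t-s)\Delta/2}\phi,\psi)\big\|_2
\le C\big(q_N^{1/2}+\varepsilon_N\big)\Linf\phi\Linf\psi .
\]
Let $\Sigma_N$ be the variance of $S_N$ given $W^{(N)}$, and let $\Sigma_\infty$ be the variance of $S_\infty$. By \eqref{eq:cov} and \eqref{eq:oucov}, summing the last bound over pairs of indices shows that $\E|\Sigma_N-\Sigma_\infty|$ is at most the right side of \eqref{eq:fdd}. The two characteristic functions in \eqref{eq:fdd} equal $e^{-\Sigma_N/2}$ and $e^{-\Sigma_\infty/2}$, so \eqref{eq:fdd} follows. In particular, the finite-dimensional distributions of the variables $(u_t^{(N)},\phi)$ converge.

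For tightness, choose $\alpha'$ and $\kappa$ with $2\alpha<2\alpha'<\kappa<\min\{1,-\beta-d/2\}$. By Lemma \ref{lma:wn} and \eqref{eq:kolm}, the norms of $u^{(N)}$ in $C^{\alpha'}([0,T],H^{-d/2-\kappa})$ have moments bounded uniformly in $N$. This space embeds compactly in $C^\alpha([0,T],H^\beta)$ by the Arzel\`a--Ascoli theorem, so the laws are tight there. The functionals $u\mapsto(u_t,\phi)$ are continuous and separate points, so their joint distributions determine a tight law. Hence every limit point is the law of $u^{(\infty)}$.
\end{proof}

\subsection{Convergence to the heat equation with square integrable initial data}

The last theorem is stated for a single noise, with $q=\|Q\|_{L^2\to L^2}$ and $\varepsilon=\Linf{A-\Id}$. Its constants are uniform along a proper scaling.

\begin{thm}\label{thm:l2}
Let $u$ be the solution with deterministic initial value $u_0\in L^2$. Put $v_t=u_t-P_tu_0$ and $\tilde u_t=e^{t\Delta/2}u_0$. Let $\kappa\in(0,1)$, $\theta\in[0,1]$ and $p\in[2,\infty)$. Then for all $s,t\ge0$,
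\begin{equation}\label{eq:incr}
\|v_t-v_s\|_{p,\,H^{-\theta d/2-\kappa}}\le Cq^{\theta/2}|t-s|^{\kappa/2}\Ltwo{u_0}.
\end{equation}
For $T>0$, $\alpha\in[0,\kappa/2)$ and $\mathcal X=C^\alpha([0,T],H^{-\theta d/2-\kappa})$,
\begin{equation}\label{eq:rate}
\|v\|_{p,\mathcal X}\le Cq^{\theta/2}\Ltwo{u_0},\qquad
\|u-\tilde u\|_{p,\mathcal X}\le C\big(q^{\theta/2}+\varepsilon\big)\Ltwo{u_0}.
\end{equation}
In particular, under a proper scaling $u^{(N)}\to\tilde u$ in every moment in $C^\alpha([0,T],H^\beta)$, for all $\alpha\in[0,1/2)$ and $\beta<-2\alpha$.
\end{thm}

\begin{proof}
Let $\gamma=d/2+\kappa$ and $\Phi=\big((1+\lambda_j)^{-\gamma/2}e_j\big)_{j\le n}$. By \eqref{eq:morrey},
\[
|\Phi(x)-\Phi(y)|\le\|\delta_x-\delta_y\|_{H^{-\gamma}}\le C\rho(x,y)^\kappa
\]
uniformly in $n$. So Proposition \ref{prop:key}, Jensen's inequality and Lemma \ref{lma:move} give
\[
\|(v_t-v_s,\Phi)\|_p^2\le Cq\int_\M u_0(x)^2\|\rho(X_t(x),X_s(x))\|_p^{2\kappa}\,\dd x
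\le Cq\,|t-s|^\kappa\Ltwo{u_0}^2 .
\]
As $n\to\infty$, the quantity $|(v_t-v_s,\Phi)|$ increases to $\|v_t-v_s\|_{H^{-\gamma}}$. This proves \eqref{eq:incr} for $\theta=1$.

The case $\theta=0$ follows by interpolation between Lemma \ref{lma:hminus} and the bound $\Ltwo{v_t-v_s}\le4\Ltwo{u_0}$. Interpolation between $\theta=0$ and $\theta=1$ then gives \eqref{eq:incr} in general.

Since $v_0=0$, the first bound in \eqref{eq:rate} follows from \eqref{eq:kolm}. The second follows by adding the bound of Lemma \ref{lma:det} for $P_tu_0-\tilde u_t$. For the final statement, choose $\kappa\in(2\alpha,1)$ and $\theta>0$ with $\theta d/2+\kappa\le-\beta$.
\end{proof}

\begin{rmk}
For noises with $q=O(h^d)$ and $\varepsilon=O(h^2)$, take $\theta=\min\{1,4/d\}$ in \eqref{eq:rate}. This gives the rates listed in \cite{H}: $h^{d/2}$ in $H^{-d/2-\kappa}$ for $d=2,3$, and $h^2$ in $H^{-2-\kappa}$ for $d\ge4$. For the noises of Proposition \ref{prop:example}, the rate in $H^{-d/2-\kappa}$ is $h^{d/2}$ in every dimension.
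\end{rmk}

\end{document}
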